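# Stochastic Resonance: from chains to networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine how strongly a homogeneous network of noisy bistable units can amplify a weak periodic signal of frequency $\omega$, when noise, coupling strength and size are freely tuned. A sum rule limits the gain to $1/\omega$. I prove that this limit is approached if and only if the spectral dimension of the network is at least two. In dimension $d<2$ the gain is at most $\omega^{-d/2}$, up to subpolynomial factors, and for the chain the exponent $1/2$ is exact. No closure or two-state approximation is used.

## 1. Introduction

Stochastic resonance began in the early eighties as a proposed explanation of the ice ages [1]. For a single double well it is by now well understood [2]. At the best noise level, the ratio of output to input amplitude grows like $\log(1/\omega)$ for slow signals.

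It was soon asked whether many coupled units can do better. The question was studied for the Landau-Ginzburg equation [3], in mean field [4], in simulations of chains [5] and through the dynamics of kinks [6]. Siewert and Schimansky-Geier solved a chain of two-state elements with Glauber rates, and their formulas give an optimal amplitude gain of order $\omega^{-1/2}$ [7]. Later work on system size, defects and adaptive links relies on simulations and reduced models [8].

Benzi [9], building on work with Sutera [10], argued that the connectivity acts through the density of states of the coupling matrix. He used a Gaussian closure and a first order expansion in the forcing. He also showed a simulation in which a square lattice resonates and a chain does not. This leaves open whether the closure can be trusted, and whether the chain would do equally well with other parameters.

The closest rigorous result I know is by Hairer, Ryser and Weber [11]. For the Allen-Cahn equation on a fixed two dimensional torus, they showed that suitably scaled noise turns into a deterministic damping as the cutoff is removed. I know of no earlier theorem relating the best possible gain of coupled double wells to their connectivity.

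In this paper I prove such a theorem. Section 2 defines the problem and states the result. Section 3 shows that low dimensional networks have a small gain for every choice of parameters. Section 4 shows that all the others approach the largest gain allowed. Section 5 finds the exact exponent of the chain.

## 2. The gain of stochastic resonance in a network

Let us take the model of [9], in units where its coefficients $m$ and $g$ equal one and its noise variance is $\sigma=2T$:
$$
d\psi_i=\big[\psi_i-\psi_i^3-(L\psi)_i+A\cos\omega t\big]dt+\sqrt{2T}\,dB_i .\tag{1}
$$
There are $N$ nodes, the $B_i$ are independent Brownian motions, and $(L\psi)_i=\sum_jJ_{ij}(\psi_i-\psi_j)$ with $J_{ij}=J_{ji}\ge0$. I assume that the network is *homogeneous*: any node can be mapped to any other by a permutation preserving $J$. Periodic lattices and all finite Cayley graphs are examples. One reference node is labelled $0$. The constants $C,c>0$ are absolute unless stated otherwise.

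For $A=0$ the equilibrium density is proportional to $e^{-H/T}$, where
$$
H=\tfrac12\psi\cdot L\psi+\sum_iV(\psi_i),\qquad V(a)=\tfrac14(a^2-1)^2 .
$$
Equilibrium averages are written $\langle\cdot\rangle$, and the generator is $\mathcal L=T\Delta-\nabla H\cdot\nabla$. Put $M=\sum_i\psi_i$ and $q=\langle\psi_0^2\rangle$.

Let $Q(A)$ be the amplitude of the first harmonic of the mean of $M/N$ in the periodic state. The *gain* is $\gamma(\omega)=\lim_{A\to0}Q/A$, and its square is the usual spectral amplification. Linear response theory [2] gives $\gamma=|\chi(i\omega)|$, with
$$
\chi(z)=\frac1N\sum_i\big\langle\partial_i(z-\mathcal L)^{-1}M\big\rangle
=\frac{\langle M(-\mathcal L)(z-\mathcal L)^{-1}M\rangle}{NT}
=\int_0^\infty\frac{\nu(d\lambda)}{z+\lambda}.\tag{2}
$$
The positive measure $\nu$ comes from the spectral theorem. Integration by parts gives the standard sum rules
$$
\int d\nu=1,\qquad \int\lambda\,d\nu=\langle V''(\psi_0)\rangle=3q-1 .\tag{3}
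$$
From (2) and (3) we get
$$
\gamma(\omega)\le\frac1\omega,\qquad
\frac{\chi(\omega)}{\sqrt2}\le\gamma(\omega)\le\sqrt2\,\chi(\omega),\qquad
\omega\gamma(\omega)\ge1-\frac{3q-1}{2\omega}.\tag{4}
$$
For the middle lower bound use $\sqrt2|\chi|\ge\mathrm{Re}\,\chi+|\mathrm{Im}\,\chi|$. For the last bound use $\omega|\mathrm{Im}\,\chi(i\omega)|=\int\omega^2(\lambda^2+\omega^2)^{-1}d\nu$ and $\lambda^2/(\lambda^2+\omega^2)\le\lambda/2\omega$.

The ceiling $1/\omega$ is the gain of a particle that feels no potential at all. Without noise, the gain around either minimum is below $1/2$.

The connectivity enters through the normalized density of states $\rho$ of $L$, or equivalently through
$$
G(r)=\big[(r+L)^{-1}\big]_{00}=\int\frac{\rho(d\lambda)}{r+\lambda}.
$$
Note that $G(r)$ decreases and $rG(r)$ increases with $r$.

Now consider a family of homogeneous networks that contains $KL$, for all $K>0$, whenever it contains $L$. Let $\Gamma(\omega)$ be the supremum of $\gamma(\omega)$ over the family and over $T>0$. For $0<\varepsilon<1$ define
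$$
\delta(\varepsilon)=\sup_L\frac{G(1)}{G(\varepsilon)}\in[\varepsilon,1].
$$
This function is nondecreasing, and rescaling $L$ gives $\delta(\varepsilon\varepsilon')\le\delta(\varepsilon)\delta(\varepsilon')$. By Fekete's lemma we can define $d_*\in[0,2]$ by
$$
1-\frac{d_*}2=\lim_{\varepsilon\to0}\frac{\log\delta(\varepsilon)}{\log\varepsilon}=\sup_\varepsilon\frac{\log\delta(\varepsilon)}{\log\varepsilon}.
$$
In particular, $d_*=2$ exactly when $\delta\equiv1$. Since $G(r)\sim r^{d/2-1}$ in dimension $d<2$, the number $d_*$ is the spectral dimension of the family, capped at two.

**Theorem.**

**(a)** *For every homogeneous network, every $T>0$ and $0<\omega\le1$,*
$$
\gamma(\omega)\le\frac C\omega\,R\log^3\frac eR,\qquad R=\frac{G(1)}{G(\omega)}.\tag{5}
$$
*Hence $\Gamma(\omega)\le\omega^{-d_*/2-o(1)}$ as $\omega\to0$.*

**(b)** *Tune the noise so that $TG(1)=1/3$, and put $D=T\int(1+\lambda)^{-2}\rho(d\lambda)$. For all $\omega>0$ and $0<A\le1$,*
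$$
\omega\gamma(\omega)\ge1-\frac{CD^{1/8}}\omega,\qquad
\frac{\omega Q(A)}A\ge1-\frac{128A^2}{\omega^3}-\frac{C\omega D^{1/8}}A.\tag{6}
$$
*If $d_*=2$, then $D$ can be made arbitrarily small, and $\Gamma(\omega)=1/\omega$ for every $\omega>0$.*

**(c)** *For the family of nearest neighbour rings, $\Gamma(\omega)=\omega^{-1/2+o(1)}$ as $\omega\to0$.*

Let us see what this says for the two topologies compared in [9]. On a ring with unit coupling,
$$
G(r)=\frac{\coth(Nx/2)}{\sqrt{r(r+4)}},\qquad 2\cosh x=2+r .
$$
Hence $G(r)/G(\varepsilon r)\le\sqrt\varepsilon$, with equality when $N\to\infty$ and then $r\to0$. Thus $d_*=1$, and no ring has a gain above $C\omega^{-1/2}\log^3(e/\omega)$.

For periodic lattices in dimension $d\ge2$, suppose that $\delta(\varepsilon)<1$ for some $\varepsilon$. The Green function of the infinite lattice would then satisfy $G(\varepsilon^k)\ge\delta(\varepsilon)^{-k}G(1)$. But it grows at most logarithmically as $r\to0$. So $d_*=2$, and the square lattice has $\Gamma(\omega)=1/\omega$.

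Finally, take the Cartesian product of a ring with a homogeneous graph of $b$ nodes. Its Green function lies between $1/b$ times that of the ring and that of the ring, so $R\le b\sqrt\omega$. A strip of fixed width therefore obeys the bound for the chain, up to a factor $b$.

## 3. Stochastic resonance below two dimensions

The idea is that a response lasting for a time $1/\omega$ must be produced within a region that diffusion can cover in that time. In low dimension this region has few nodes. The argument is a dynamical relative of the one by Mermin and Wagner [12].

Consider vector fields $w=(w_i(\psi))$ with scalar product $(w,w')=\sum_i\langle w_iw_i'\rangle$, and the operator
$$
(\mathcal Aw)_i=-\mathcal Lw_i+V''(\psi_i)w_i+(Lw)_i .
$$
I use the Helffer-Sjöstrand representation [13]: $\mathcal A$ is self-adjoint and nonnegative, and for $s>0$
$$
\nabla(s-\mathcal L)^{-1}F=(s+\mathcal A)^{-1}\nabla F .
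$$
The form domain of $\mathcal A$ consists of the fields with $\sum_i\langle|\nabla w_i|^2+(1+\psi_i^2)w_i^2\rangle<\infty$. All fields below belong to it.

Let $u=\nabla(s-\mathcal L)^{-1}M$, so that $(s+\mathcal A)u=\mathbf 1$, and write $\chi=\chi(s)$. The dynamics (1) preserves the componentwise order of initial data, so $u_i\ge0$. By homogeneity and $\mathcal A\ge0$,
$$
\langle u_i\rangle=\chi,\qquad s\langle u_i^2\rangle\le\frac{(u,(s+\mathcal A)u)}N=\chi .\tag{7}
$$

**The basic inequality.** Take a constant vector $a$ and set $w_i=a_iu_i$. Compare $(w,(s+\mathcal A)w)$ with the scalar product of the equation for $u$ and the field $a_i^2u_i$. Only the off-diagonal entries of $L$ contribute to the difference, so
$$
(w,(s+\mathcal A)w)=\sum_ia_i^2\langle u_i\rangle+\sum_{i<j}J_{ij}\langle u_iu_j\rangle(a_i-a_j)^2\le\frac\chi s\,a\cdot(s+L)a ,
$$
where we used (7).

Choose $a=(s+L)^{-1}e_0$, with $e_0$ the unit vector at node $0$. The right side becomes $\chi G(s)/s$, while $(e_0,w)=\chi G(s)$. The Schwarz inequality gives
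$$
(e_0,(s+\mathcal A)^{-1}e_0)\ge s\,G(s)\,\chi .
$$
The left side equals $T^{-1}\langle\psi_0(-\mathcal L)(s-\mathcal L)^{-1}\psi_0\rangle$, which is at most $q/T$. Therefore
$$
\chi(s)\le\frac{q}{T\,s\,G(s)} .\tag{8}
$$

**Weak noise.** The bound (8) is poor for small $T$, so we need a second one. Let $p$ be the equilibrium probability that $\psi_0^2<2/3$. The scalar product of $(s+\mathcal A)u=\mathbf1$ with $\mathbf 1$ gives
$$
s\chi+\langle V''(\psi_0)u_0\rangle=1 .
$$
We have $V''(a)\ge1$ for $a^2\ge2/3$, and $V''\ge-1$ everywhere. Since $u_0\ge0$, the Schwarz inequality and (7) give $\chi\le1+2\sqrt{p\chi/s}$. Hence
$$
\chi(s)\le2+\frac{4p}s .\tag{9}
$$

It remains to bound $q$ and $p$, uniformly over all networks, in terms of the effective noise $\theta=TG(1)$.

**The size of the fluctuations.** The equilibrium minimizes the free energy $F$, that is, mean energy minus $T$ times entropy. Let $F_r$ be the equilibrium free energy for the quadratic energy $\frac12\psi\cdot(r+L)\psi$, with $0<r\le1$. Using our equilibrium as a trial state for the quadratic energy gives
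$$
F\ge F_r+N\langle V(\psi_0)\rangle-Nrq/2 .
$$
Conversely, use as a trial state for $H$ the Gaussian with mean $\mathbf1$ and covariance $T(1+L)^{-1}$. In it the mean of $V$ is $\theta+3\theta^2/4$, so
$$
F\le F_1+N(\theta/2+3\theta^2/4).
$$
Moreover,
$$
\frac{F_1-F_r}N=\frac T2\int_r^1G(r')\,dr'\le\frac\theta2\log\frac1r .
$$
Together these give
$$
\langle(\psi_0^2-1)^2\rangle\le2\theta\log(e/r)+3\theta^2+2rq .
$$
The left side is at least $(q-1)^2$. Taking first $r=1$ and then $r=\theta$, we obtain
$$
q\le C(1+\theta),\qquad \langle(\psi_0^2-1)^2\rangle\le C\theta^{2/3}\quad\text{for }\theta\le1 .\tag{10}
$$

**The probability of being near the barrier.** The density of $\psi_0$ at $a$ is proportional to
$$
Z(a)\exp\big\{-[V(a)+L_{00}a^2/2]/T\big\},
$$
where $Z(a)$ is the partition function of the other nodes in the fields $aJ_{0j}/T$.

The GHS inequality for ferromagnets with even quartic potentials [14] states that all third derivatives of the logarithm of the partition function with respect to the fields are nonpositive when the fields are nonnegative. Thus $(\log Z)'$ is concave for $a\ge0$. It vanishes at $0$, so $(\log Z)'(a)/a$ is nonincreasing. This means that $\log Z(\sqrt y)$ is concave in $y$. It follows that $y=\psi_0^2$ has a density $\varrho(y)y^{-1/2}$ with $\log\varrho$ concave.

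Put $\tau=10\langle(y-1)^2\rangle^{1/2}$ and suppose $\tau\le1/12$. By Chebyshev's inequality, $|y-1|>\tau$ has probability at most $1/100$. So there are points
$$
y_1\in[1-\tau,1+\tau],\qquad y_0\in[1-2\tau,1-\tau)
$$
with $\varrho(y_1)\ge0.4/\tau$ and $\varrho(y_0)\le0.01/\tau$. By concavity, the slope of $\log\varrho$ to the left of $y_0$ is at least $(\log40)/3\tau\ge1/\tau$. Since $y_0-2/3\ge1/6$, we get $p\le\tau^{-1}e^{-1/(6\tau)}$. With (10),
$$
p\le C\exp(-c\,\theta^{-1/3}).\tag{11}
$$
If $\tau>1/12$ or $\theta>1$, then $\theta$ is bounded below and (11) holds after enlarging $C$.

Now take $s=\omega$ and recall that $\omega\le R\le1$. Equations (8)–(11) give the two bounds
$$
\omega\chi(\omega)\le CR\,(1+1/\theta),\qquad
\omega\chi(\omega)\le2R+C\exp(-c\,\theta^{-1/3}).
$$
Use the first when $\theta\ge[c/\log(e/R)]^3$ and the second otherwise. By (4), this proves (5). Since $\omega\le R\le\delta(\omega)=\omega^{1-d_*/2+o(1)}$, part (a) follows.

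## 4. Stochastic resonance in two or more dimensions

The closure in [9] replaces the linear coefficient in (1) by $1$ minus three times the variance of the fluctuations. This suggests choosing $\theta=1/3$, so that the barrier disappears. I now show that the suggestion is correct when $D$ is small, uniformly in time and in $N$. The mechanism is that of [11], and the splitting of the field is due to Da Prato and Debussche [15].

Start (1) in its periodic state, or in equilibrium if $A=0$. Let $W$ be the stationary solution of
$$
dW=-(1+L)W\,dt+\sqrt{2T}\,dB .
$$
Its covariance is $Tg$, where $g=(1+L)^{-1}$, and $0\le Tg_{ij}\le\theta=1/3$. Products and powers of vectors are taken componentwise. Define the Wick powers
$$
W_1=W,\qquad W_2=W^2-\tfrac13,\qquad W_3=W^3-W .
$$
The difference $h=\psi-W$ satisfies exactly
$$
\dot h=-Lh-h^3+A\cos\omega t+\Xi,\qquad \Xi=(1-3h^2)W_1-3hW_2-W_3 .\tag{12}
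$$

An overline will denote the average over the noise, the nodes and the time interval $[0,t]$. The inequalities below hold in the upper limit $t\to\infty$. Boundary terms at time $t$ have the favourable sign, and those at time $0$ contribute $O(1/t)$.

First, multiply (12) by $h^{2n-1}$ for $n=1,2,3$. Young's inequality gives
$$
|h^{2n-1}(A\cos\omega t+\Xi)|\le\tfrac12h^{2n+2}+C(1+W^{2n+2}),
$$
and therefore $\overline{h^{2n-1}Lh}+\frac12\overline{h^{2n+2}}\le C$. Applying the elementary inequality
$$
(a^n-b^n)^2\le\frac{n^2}{2n-1}(a-b)(a^{2n-1}-b^{2n-1})
$$
on every link, we find
$$
\overline{h^n(1+L)h^n}\le C,\qquad n=0,1,2,3 .\tag{13}
$$

Next, the covariance of $W_k$ at nodes $i,j$ is $k!\,(Tg_{ij})^k$. Hence
$$
\overline{W_k\,gW_k}=k!\sum_jg_{0j}(Tg_{0j})^k\le k!\,T\sum_jg_{0j}^2=k!\,D .
$$
Combine this with (13), using the Schwarz inequality for the dual norms defined by $g$ and $1+L$. For any function of time with $|b(t)|\le1$,
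$$
\big|\overline{b\,W_kh^n}\big|\le C\sqrt D,\qquad 1\le k\le3,\quad 0\le n\le3.\tag{14}
$$

Let $X(t)$ be a periodic solution of
$$
\dot X=-X^3+A\cos\omega t ,\qquad |X|\le1 .
$$
One exists because the period map sends $[-1,1]$ into itself. Set $\zeta=h-X$, subtract the equation for $X$ from (12), and multiply by $\zeta$. We have $\zeta\cdot L\zeta\ge0$ and $\zeta(h^3-X^3)\ge\zeta^4/4$. Also, $\zeta\Xi$ is a finite combination of the terms in (14). Thus
$$
\overline{\zeta^4}\le C\sqrt D .\tag{15}
$$

For $A=0$ we have $X=0$, so (15) gives $\sqrt q\le\sqrt{1/3}+CD^{1/8}$. Since $D\le1/3$, it follows that $3q-1\le CD^{1/8}$. The last inequality of (4) then gives the first bound in (6).

For $A>0$, recall that $W$ has zero mean. By (15), $Q$ differs by at most $CD^{1/8}$ from the amplitude $Q_X$ of the first harmonic of $X$. The function $X^3$ has zero mean over a period, so $X$ vanishes at some time. Since $d|X|/dt\le A|\cos\omega t|$, we get $|X|\le4A/\omega$. The first harmonic of the equation for $X$ now gives
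$$
\omega Q_X\ge A-2(4A/\omega)^3 ,
$$
which proves the second bound in (6).

Finally,
$$
G(\tfrac12)-G(1)\ge\frac12\int\frac{\rho(d\lambda)}{(1+\lambda)^{2}},
\qquad\text{so}\qquad
D\le\frac23\Big[\frac{G(1/2)}{G(1)}-1\Big].
$$
If $d_*=2$, then $\delta(1/2)=1$ and the infimum of $D$ over the family is zero. Together with $\gamma\le1/\omega$, this proves part (b).

The quantity $D$ has the same form as the parameter that renormalizes the forcing in [9]. Here it controls the error of the closure, and the ceiling is approached as it tends to zero. On a large square lattice with large coupling $K$, the tuned noise is $T\simeq4\pi K/(3\log K)$ and $D\simeq1/(3\log K)$. On the cubic lattice $D$ is of order $K^{-1/2}$.

## 5. Kinks and stochastic resonance

For the ring, the upper bound in (c) follows from (a). The lower bound comes from kinks, as the picture of [6,7] suggests. Kinks at a distance $\ell$ give a static response of order $\ell$ and diffuse over that distance in a time $\ell^2$. We must prove that nothing traps them.

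Fix a large coupling $K$ and write $H=\sum_iU(\psi_i,\psi_{i+1})$, with
$$
U(a,b)=\tfrac K2(a-b)^2+\tfrac12[V(a)+V(b)].
$$
In this section $x\lesssim y$ means $x\le e^{C/T}y$ for all $T\le T_0(K)$, with $C$ independent of $K$. This notation absorbs powers of $T$ and constants depending on $K$.

Let $\Lambda$ be the top eigenvalue of the kernel $e^{-U/T}$, and $\varphi$ its normalized eigenfunction, which is positive and even. As $N\to\infty$, the density of $(\psi_0,\dots,\psi_\ell)$ converges locally uniformly to
$$
\varphi(\psi_0)\varphi(\psi_\ell)\,\Lambda^{-\ell}\exp\Big[-\frac1T\sum_{i=0}^{\ell-1}U(\psi_i,\psi_{i+1})\Big].
$$
Call this law $P$. Testing the kernel on the indicator of $[1,1+\sqrt T]$ gives $\Lambda\ge c_K\sqrt T$.

If an event forces an energy at least $E_0$ on $w$ consecutive bonds, then for $T\le1$
$$
P(\text{event})\le C_{K,w,E_0}\,T^{-w/2}e^{-E_0/T}.\tag{16}
$$
To see this, bound $e^{-\sum U/T}$ by $e^{-E_0(1/T-1)}e^{-\sum U}$ and use that $e^{-U}$ is the kernel of a bounded operator.

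**The distance between kinks.** Let $n=\lceil K^2\rceil$, and let $E$ be the minimum of $\sum_{i=0}^{n-1}U(z_i,z_{i+1})$ subject to $z_0=0$. Then
$$
c\sqrt K\le E\le C\sqrt K .
$$
A linear ramp from $0$ to $1$ in $\lceil\sqrt K\rceil$ steps gives the upper bound. For the lower bound, a path first reaching $|z|\ge1/2$ at step $k$ costs at least $K/(8k)+kV(1/2)/2$. A path that never does so costs at least $nV(1/2)/2$.

Choose $B\ge2$ with $V(B)\ge2E$, and put
$$
\eta=\frac1{KB},\qquad I=[1-\eta,1+\eta],\qquad \ell=\big\lfloor e^{(2E-3)/T}\big\rfloor .
$$
Each of the following events forces an energy at least $2E-2$ within $n+1$ bonds of node $i$:

- $|\psi_i|>B$, by the choice of $B$.
- $|\psi_i|<\eta$, because on each side we may prefix the value $0$ at a cost $U(0,\psi_i)\le1$.
- $\psi_i\psi_{i+1}<0$, because $U(a,b)\ge U(a,0)+U(0,b)-1/4$ when $ab<0$.

By (16), the probability that any of them occurs along the block tends to zero with $T$. So does $P(|\psi_i|\notin I)$. By symmetry, for small $T$ the following event has probability at least $1/3$: all of $\psi_0,\dots,\psi_\ell$ lie in $[\eta,B]$, and four prescribed ones lie in $I$.

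**Inserting a kink.** Define $S_j$ as the set of $(\psi_1,\dots,\psi_{\ell-1})$ such that
$$
\psi_i\in[\eta,B]\ \ (i<j),\qquad |\psi_j|\le2\eta,\qquad \psi_i\in[-B,-\eta]\ \ (i>j).
$$
A configuration belongs to at most two of these sets.

We may take the path defining $E$ inside $[0,1]$. At some node it has $V(z)\le2E/n$, and hence $(1-z)^2\le8E/n$. Stop it there and append the value $1$, at a cost at most $(4K+1)E/n\le C$. Then replace each $z_i$ by $\max(z_i,3\eta/2)$, which does not increase the energy. We obtain a profile $z_0=3\eta/2,\dots,z_k=1$ of energy at most $E+C$.

Let $k<j<\ell-k-1$, and start from the event of probability $1/3$ with prescribed nodes $0,\ j-k,\ j+k+1,\ \ell$. Reverse all signs from node $j+k+1$ onwards, a reflection of the kind used in [16]. Replace the $2k$ values strictly between nodes $j-k$ and $j+k+1$ by values within $T$ of
$$
z_{k-1},\dots,z_0,-z_0,\dots,-z_{k-1}.
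$$
The weight outside this window is unchanged. The integral over the window was at most $B^{2k}$, and is now at least $(2T)^{2k}e^{-(2E+C)/T}$. Therefore
$$
P(\psi_0\in I,\ \psi_\ell\in-I,\ S_j\cap S_{j+1})\gtrsim1/\ell .
$$

Let $\mu$ be the measure on $[-B,B]^{\ell-1}$ with density $(\int_I\varphi)^2\Lambda^{-\ell}e^{-\sum U/T}$, where we set $\psi_0=1$ and $\psi_\ell=-1$. Since $K\eta B=1$, moving the end values within $I$ and $-I$ changes the energy by at most $C$. Thus, for such end values and with the other nodes in $[-B,B]$, the density of $P$ is within factors $e^{\pm C/T}$ of $\mu$ times a probability density for the two ends. In particular,
$$
\mu(S_j\cap S_{j+1})\gtrsim1/\ell .\tag{17}
$$

**A kink at a given node.** On $S_j$, replacing $\psi_j$ by $0$ in the energy changes it by at most $C$. After this replacement $\psi_j$ is uniform and independent of the other nodes.

For those nodes use the variables $y_i=\psi_i^2\in[\eta^2,B^2]$. Every coupling term has the form $\frac K2(\sqrt y-\sqrt{y'})^2$ and is convex. The terms $(y_i-1)^2/4$ have Hessian $1/2$. The Jacobian adds $\frac12\sum\log y_i$ to minus the logarithm of the density. For $T\le\eta^4/2$, the total Hessian is therefore at least
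$$
\frac1{2T}-\frac1{2\eta^4}\ge\frac1{4T}.
$$

I use two standard facts [17]. A density $e^{-\Psi}$ on a convex set, with $\mathrm{Hess}\,\Psi\ge\beta$, has Poincaré constant at most $1/\beta$. Changing a density by a factor between $e^{-b}$ and $e^b$ changes this constant by at most $e^{2b}$. Since also $|\nabla_yf|\le|\nabla_\psi f|/2\eta$, we obtain
$$
\int_{S_j}(f-f_j)^2d\mu\lesssim\int_{S_j}|\nabla f|^2d\mu ,\tag{18}
$$
where $f_j$ is the $\mu$-mean of $f$ on $S_j$.

**Moving the kink.** Let $M'=\sum_{i=1}^{\ell-1}\psi_i$. For any smooth $f$, put
$$
Y_0=\int(M'-f)^2d\mu,\qquad Y_1=\int|\nabla f|^2d\mu .
$$
Integrating $(f_j-f_{j+1})^2$ over $S_j\cap S_{j+1}$, and using (17) and (18), gives
$$
(f_j-f_{j+1})^2\lesssim\ell\int_{S_j\cup S_{j+1}}|\nabla f|^2d\mu .
$$
By the Schwarz inequality and the bounded overlap of the sets, $(f_i-f_j)^2\lesssim\ell^2Y_1$ for all $i,j$ in the range of (17).

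Put $\alpha=\eta/4B$, and let $i$ and $\ell-j$ range over $[\alpha\ell/2,\alpha\ell]$. Then $M'\le-\eta\ell/2$ on $S_i$, and $M'\ge\eta\ell/2$ on $S_j$. By bounded overlap, we can choose $i$ so that $\int_{S_i}(M'-f)^2d\mu\lesssim Y_0/\ell$. Since $\mu(S_i)\gtrsim1/\ell$, the square of the mean of $M'-f$ on $S_i$ is $\lesssim Y_0$. We choose $j$ in the same way. Comparing the means of $M'$ on $S_i$ and $S_j$ yields
$$
Y_0+\ell^2Y_1\gtrsim\ell^2\qquad\text{for every }f.\tag{19}
$$

**The response of the ring.** By (2) and the spectral theorem,
$$
NT\chi(\omega)=\inf_f\Big\langle(M-f)^2+\frac T\omega|\nabla f|^2\Big\rangle .\tag{20}
$$
Condition on the nodes whose index is a multiple of $\ell$. The blocks between them become independent. For each block, average $f$ over the interiors of all the other blocks.

By independence, the conditional variance of $M-f$ is at least the sum of the variances of its averages on the single blocks. By Jensen's inequality, the averaging does not increase the gradient term of any block. Thus (20) is at least the sum over complete blocks of the conditional infimum for one block, averaged over its end values.

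Keep only end values in $I\times(-I)$. For large $N$, the comparison with $\mu$ and (19) show that each block contributes $\gtrsim\ell^2$, provided $\omega\le\ell^{-2}$. There are $\lfloor N/\ell\rfloor$ blocks, so $\chi(\omega)\gtrsim\ell$.

Now choose $T$ so that $e^{(2E-3)/T}=\omega^{-1/2}$. Since $E\ge c\sqrt K$, equation (4) gives
$$
\gamma(\omega)\ge\omega^{-1/2+C/\sqrt K}
$$
for all $\omega\le\omega_0(K)$ and all sufficiently large $N$. As $K$ is arbitrary, part (c) is proved.

## 6. Conclusions

The dependence of stochastic resonance on the connectivity, proposed in [9], survives optimization over all parameters and has a sharp threshold.

- A family of homogeneous networks approaches the ceiling $1/\omega$ exactly when $d_*=2$. Otherwise it misses the ceiling by a power of $\omega$. The square lattice has optimal gain $1/\omega$, and the chain has $\omega^{-1/2+o(1)}$.
- The two optima are reached by different mechanisms. On the chain, kinks diffuse over their mean distance in one period. From two dimensions upwards, small scale noise flattens the barrier and the network integrates the signal. By (6), the second mechanism works at finite amplitudes $A\ll\omega^{3/2}$, with bounds that do not depend on the size.
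- The Gaussian closure at the tuned noise is asymptotically exact as $D\to0$, with the error bound (15).

The upper bound (5) concerns linear response, and all results assume homogeneity. They concern the amplitude of the response, not the signal to noise ratio. I have not determined the best gain at fixed coupling, nor whether the exponent $d_*/2$ is attained for $1<d_*<2$.
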